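\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Counting Steiner systems with classical parameters and prescribed rank beyond block size three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jungnickel and Tonchev counted the Steiner triple systems on $2^n-1$ points that lie in a certain code $C_{n,t}$, and deduced bounds for the number of isomorphism classes of prescribed 2-rank. We extend their formula from $\PG(n-1,2)$ to $\PG(n-1,q)$, for every prime power $q$.

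For $q=3$, we then count all systems of prescribed rank, whether or not they lie in such a code. Let $v=(3^n-1)/2$ and $b=v(v-1)/12$. We show that the number of isomorphism classes of Steiner systems $S(2,4,v)$ with 3-rank exactly (or at most) $v-m$ is
$$9^{(n-\sqrt{2m}+O(1))\,b},$$
uniformly from full rank down to the rank of the classical design. When the prescribed rank is the dimension of $C_{n,t}$, and both $t$ and $n-t$ tend to infinity, we also determine the constant: the number is $\big((1+o(1))\,9^t/e^5\big)^b$. The upper bounds come from an entropy inequality for sums of random columns of a parity check matrix.
\end{abstract}

\section{Introduction}

We use the standard terminology for designs and their codes \cite{AK}, and the basic properties of entropy and mutual information \cite{CT}. The $p$-rank of a design is the dimension of the code spanned over $\GF(p)$ by the incidence vectors of its blocks. A Steiner system $S(2,q+1,v)$ has \emph{classical parameters} if $v=(q^n-1)/(q-1)$, as for the point-line design of $\PG(n-1,q)$.

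For $q=2$, the ranks are well understood. Doyen, Hubaut and Vandensavel \cite{DHV} found the least possible 2-rank, and Assmus \cite{A} showed that a single code contains representatives of all Steiner triple systems of a given order and 2-rank. Following work of Tonchev \cite{T01} and of V.~and D.~Zinoviev on the smallest ranks, Jungnickel and Tonchev \cite{JT} obtained a product formula for the number of systems in the code $C_{n,t}$ belonging to rank $2^n-1-n+t$. They derived lower and upper bounds for the number of isomorphism classes, and treated the 3-ranks of triple systems in the same way. Shi, Xu and Krotov \cite{SXK} then gave formulas for the number of distinct triple systems of any order and any deficient 2-rank or 3-rank.

All of this depends on the rigid form of the dual code of a triple system. No comparable description is available for block size four, where even bounding the dimension of the dual code is difficult. In the binary case, Kothari and Manohar \cite{KM} proved that this dimension is $O(\log^2v)$; see also Alrabiah and Guruswami \cite{AG}. We know of no earlier matching bounds for the number of systems $S(2,4,v)$ of prescribed deficient rank.

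In Section \ref{seccode}, we extend the product formula of \cite{JT} to all $q$. The remaining sections deal with $q=3$, where the classical design has 3-rank $v-\binom{n+1}{2}$, see \cite{H}. Write $nr(n,m)$ and $nr_=(n,m)$ for the numbers of isomorphism classes of systems $S(2,4,(3^n-1)/2)$ with 3-rank at most $v-m$ and exactly $v-m$, respectively. Our main result is as follows.

\begin{thm}\label{main}
Let $v=(3^n-1)/2$, $b=v(v-1)/12$ and $0\le m\le\binom{n+1}{2}$, and define the real number $\delta\geq0$ by $\delta(\delta+1)/2=m$.\\[1mm]
(i) There are absolute constants $c_1,c_2>0$ such that, for all sufficiently large $n$ and all these $m$,
$$\big(c_1\,9^{n-\delta}\big)^b\,\le\, nr_=(n,m)\,\le\, nr(n,m)\,\le\,\big(c_2\,9^{n-\delta}\big)^b.$$
In particular, each of these ranks occurs.\\[1mm]
(ii) If $\delta\to\infty$ and $n-\delta\to\infty$, then
$$\Big((1-o(1))\frac{9^{n-\lceil\delta\rceil}}{e^5}\Big)^b\,\le\, nr_=(n,m)\,\le\, nr(n,m)\,\le\,\Big((1+o(1))\frac{9^{n-\delta}}{e^5}\Big)^b.$$
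\end{thm}

Thus, if $m/\binom{n+1}{2}\to\alpha$, there are $v^{(1-\sqrt\alpha+o(1))v^2/6}$ isomorphism classes. The two bounds in (ii) agree when $\delta$ is an integer, and these are precisely the ranks of the codes $C_{n,t}$. For such ranks, the product formula therefore gives the number of all isomorphism classes up to a factor $e^{o(v^2)}$; see Corollary \ref{cormain}.

The principal step is taken in Section \ref{secsums}. There we show that if the dual code is large, then the sum of two random columns of a parity check matrix has large entropy. The idea of exchanging points along chains of blocks is that of \cite{KM}, and short sums of columns were used to bound the dimension in \cite{AG}. For counting, we need a bound in terms of the entropy of two columns instead of the length $v$, and we need it with the sharp constant. In Section \ref{secnoniso}, we combine this bound with the entropy method of Linial and Luria \cite{LL,L}, and construct systems of exact rank using Keevash's count of orthogonal Latin squares \cite{K}.

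\section{The systems contained in the code $C_{n,t}$}\label{seccode}

Let $q$ be a power of the prime $p$, let $1\le t\le n-1$, and fix a subspace $R$ of dimension $t$ in $\GF(q)^n$. The point set $V$ of $\PG(n-1,q)$ splits into the set $V_0$ of the $T=(q^t-1)/(q-1)$ points in $R$, and \emph{groups} $G_1,\ldots,G_M$ of size $q^t$. The groups correspond to the $M=(q^{n-t}-1)/(q-1)$ points of the quotient geometry $\Pi=\PG(n-t-1,q)$.

For $c\in\GF(p)^V$, let $\bar c\in\GF(p)^M$ list the sums of $c$ over the groups. We define $C_{n,t}$ to consist of all $c$ for which $\bar c$ lies in the code spanned by the lines of $\Pi$. For $q=2$, this is the code used in \cite{JT}. For $q=3$, its dual code consists of the quadratic forms on $\GF(3)^n/R$, so that
\begin{equation}\label{dimC}
\dim C_{n,t}\,=\,v-\binom{n-t+1}{2}.
\end{equation}

We need the following result of Delsarte, Goethals and MacWilliams, see \cite[Chapter 5]{AK}: in the code spanned by the lines of $\Pi$, the non-zero words of weight at most $q+1$ are the multiples of lines. On specified point sets, we denote
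\begin{itemize}
\item the number of systems $S(2,q+1,T)$ by $N_1(T)$;
\item the number of systems $S(2,q,g)$ together with a resolution by $N_2(g)$;
\item the number of transversal designs TD$[q+1;g]$ with given groups by $N_3(g)$.
\end{itemize}

\begin{thm}\label{formula}
The number of Steiner systems $S(2,q+1,v)$ on $V$ whose blocks lie in $C_{n,t}$ is
$$s(n,t)\,=\,N_1(T)\cdot\big(N_2(q^t)\cdot T!\big)^M\cdot N_3(q^t)^{M(M-1)/(q^2+q)}.$$
\end{thm}

\begin{proof}
Let $B$ be a block of such a system. As $\bar B$ has weight at most $q+1$, either $B$ consists of one point from each group on a line of $\Pi$, or $\bar B=0$. In the second case, $B$ meets every group in a multiple of $p$ points, and so it meets $V_0$.

Let $x\in G_i$. The blocks joining $x$ to the other $q^t-1$ points of $G_i$ are of the second kind. Each meets $V_0$, so there are at most $T$ of them, and each contains at most $q-1$ of these other points. Since $T(q-1)=q^t-1$, there are exactly $T$ such blocks, each consisting of $q$ points of $G_i$ and one point of $V_0$. All remaining blocks of the second kind lie in $V_0$.

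Hence the system consists of an $S(2,q+1,T)$ on $V_0$; a resolved $S(2,q,q^t)$ on each group, with a bijection between its $T$ parallel classes and $V_0$; and a TD$[q+1;q^t]$ for each line of $\Pi$. Conversely, every choice of these ingredients gives a Steiner system in $C_{n,t}$.
\end{proof}

For $q=2$, a resolved $S(2,2,g)$ is a 1-factorization, and we recover the formula of \cite[Section 2]{JT}.

\begin{ex}\rm
Let $q=3$ and $t=1$. There are 72 ordered pairs of orthogonal Latin squares of order 3, so $s(n,1)=72^{M(M-1)/12}$. For instance, $C_{4,1}$ has dimension 34 and contains exactly $72^{13}$ systems $S(2,4,40)$.
\end{ex}

\section{Sums of columns of a parity check matrix}\label{secsums}

Fix an $S(2,4,v)$ on $V$, where $2v+1=3^n$. Let $\varphi:V\to\GF(3)^m$ be a map whose values span $\GF(3)^m$ and add up to zero on every block. Thus the $\varphi(x)$ are the columns of a matrix formed by $m$ independent words of the dual code. From now on, $\log$, entropy and mutual information are taken to base 3, and $y_+=\max(y,0)$.

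\subsection*{Completions}

Put $\Omega=V\cup\{o\}$ and $\varphi(o)=0$. Let $\mu$ be the probability measure with $\mu(x)=2/3^n$ for $x\in V$ and $\mu(o)=1/3^n$. All densities are taken with respect to $\mu$.

Define a random quadruple in $\Omega^4$ as follows. Every ordering of a block and every ordering of $(x,x,x,o)$, $x\in V$, has probability $2/9^n$, and $(o,o,o,o)$ has probability $1/9^n$. This distribution is symmetric. Any two coordinates are independent with law $\mu$ and determine the other two up to order, and the four values of $\varphi$ add up to zero.

To \emph{complete} a pair $(x,y)$ means to sample the last two coordinates, given that the first two are $x$ and $y$. We call the results the \emph{new points}. Every completion uses fresh randomness. We note two properties.
\begin{itemize}
\item[(C1)] If one of $x,y$ is fixed and the other has law $\mu$, then each new point has law $\mu$.
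\item[(C2)] If $x,y$ are independent with law $\mu$, then so are the new points $z,z'$. Moreover, $\varphi(z)+\varphi(z')=-\varphi(x)-\varphi(y)$.
\end{itemize}
If $x$ has density $g$, we write $K_ug$ for the density of a new point of $(x,u)$.

\begin{lem}\label{kernel}
Let $g$ be a probability density and $x\in\Omega$. If $U$ has law $\mu$ and $Z$ is a new point of $(x,U)$, then $\E\,(K_Ug)(Z)=(g(x)+1)/2$.
\end{lem}

\begin{proof}
The number $(K_ug)(z)$ is the conditional mean of $g$ at the first coordinate of the random quadruple, given that the next two are $u$ and $z$. Hence $(K_Ug)(Z)=(g(x)+g(Z'))/2$, where $Z'$ is the other new point. By (C1), $\E g(Z')=1$.
\end{proof}

Let $X_1,X_2,\ldots$ be independent with law $\mu$, and put
$$S_k=\varphi(X_1)+\cdots+\varphi(X_k),\qquad h_k=H(S_k)-H(S_{k-1})=I(X_k;S_k).$$
The $h_k$ are non-increasing, by the data processing inequality. Since the values of $\varphi$ include 0 and span $\GF(3)^m$, the law of $S_k$ tends to the uniform one. Therefore
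\begin{equation}\label{sumh}
m\,=\,\sum_{k\geq1}h_k.
\end{equation}

Let $\pi_k$ be the law of $S_k$. By (C2), $\pi_2(s)=\pi_2(-s)$. The conditional density of $X_1$ given $S_2$, evaluated at $X_1$, is
$$\rho\,=\,\pi_1(\varphi(X_2))/\pi_2(S_2).$$
Put $\chi=(\log\rho)_+$, let $\chi'$ be an independent copy of $\chi$, and set
$$h=h_2=\E\log\rho,\qquad \kappa=h_1-h_2,\qquad \Delta=\E|\chi-\chi'|.$$
Then $H(S_2)=2h+\kappa$. As $\E(1/\rho)\le1$, we have $\Pr(\log\rho<-y)\le3^{-y}$. In particular,
\begin{equation}\label{chi}
h\le\E\chi\le h+1,\qquad \E|\chi-h|\le\Delta+1.
\end{equation}

\subsection*{Words}

We shall bound $h_k$ by rewriting $S_k$ in many ways. Divide $X_1,\ldots,X_k$ into consecutive pairs, with one variable left over if $k$ is odd, and call the parts \emph{cells}. Complete each pair once. A pair cell then carries four pairwise independent \emph{leaves}: its two variables, with sign $+$, and the two new points, with sign $-$. A single cell carries one leaf, with sign $+$.

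Let $\sigma_i$ be the sum of $\varphi$ over the variables of cell $i$. Two leaves of the same sign in cell $i$ have the same conditional density given $\sigma_i$. For any leaf of a pair cell, this density, evaluated at the leaf, is a copy of $\rho$.

A \emph{pattern} assigns signs to some set of cells, called its \emph{support}, so that the sum of the signs is non-zero modulo 3; a single cell may only receive $+$. We call this sum the sign of the pattern. Starting from the signed cells, repeatedly merge two items of equal sign into one item of the opposite sign. This preserves the sum modulo 3, so it cannot end with two items of opposite signs. It therefore produces a rooted binary tree, and we fix one such tree for every pattern.

We now attach random variables, called \emph{words}, to the vertices of this tree. The words at a cell are its leaves of the prescribed sign. At an inner vertex, we complete every pair formed by one word at each of the two children, and take both new points as words. The words of the pattern are those at the root. Words built differently count as distinct, even if their values coincide.

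The number of words of all patterns of a given sign is
\begin{equation}\label{nrwords}
\tfrac16\big(3^k+2\theta\,3^{k/2}\big),\qquad|\theta|\le1.
\end{equation}
Indeed, give weight 4 to each signed pair cell and weight 2 to a signed single cell. A pattern has half as many words as the product of its weights. Now filter by a primitive cube root of unity $\omega$, using $|1+4\omega+4\omega^2|=3$ and $|1+2\omega|=\sqrt3$.

Suppose that the word $Z$ is built from the word $Y$ at a lower vertex. On the path to $Z$, the word $Y$ is combined successively with words $U_1,\ldots,U_s$, its \emph{partners}. These come from disjoint sets of cells not used by $Y$. Repeated use of (C1) gives:
\begin{itemize}
\item[(C3)] If $Y$ has law $\mu$ conditionally on its partners and on further data not involving the completions on this path, then so has $Z$.
\end{itemize}

\begin{lem}\label{words}
(i) Two distinct words at the roots of any patterns, or at the same vertex of a tree, are independent with law $\mu$.\\[1mm]
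(ii) If $Z$ is a word of a pattern of sign $+$, then $(Z,S_k)$ has the same law as $(X_k,S_k)$.
\end{lem}

\begin{proof}
(i) Every word has law $\mu$, by (C3). If one of the two words uses a leaf that the other does not use, this leaf is independent of all other leaves used by either word, and (C3) applies. Otherwise the words belong to the same tree, and we use induction on the vertex. If they come from the same completion, apply (C2). If not, their constituents at one of the children differ. These constituents are independent of each other and of the words at the other child, so (C1) applies.

(ii) Each completion used to build $Z$ replaces two terms of equal sign in a signed sum by two terms of the opposite sign. By (C2), the sum is unchanged and its arguments remain independent with law $\mu$. Thus $S_k=\varphi(Z)+\sum_{j=1}^{k-1}\pm\varphi(Z_j)$, where $Z,Z_1,\ldots,Z_{k-1}$ are independent with law $\mu$ and the number of minus signs is even. Further completions remove the minus signs in pairs.
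\end{proof}

By (ii), if $Z$ is chosen at random from a set of words of sign $+$, and $f$ is its conditional density given any data that determine $S_k$, then
\begin{equation}\label{basic}
h_k\,=\,I(Z;S_k)\,\le\,\E\log f(Z).
\end{equation}

\subsection*{Two inequalities}

\begin{prop}\label{crude}
With absolute implied constants,
\begin{equation}\label{crude1}
2m\,\le\,h^2-\tfrac12h\Delta+2\kappa+O(h+1).
\end{equation}
In particular, $H(S_2)\geq2\sqrt{2m}-O(1)$. If $h\geq8$, then also
\begin{equation}\label{tail}
\sum_{k>h}h_k\,=\,O\big((1+\Delta)^2\big).
\end{equation}
\end{prop}

\begin{proof}
Let $k\geq8$. Take leaves $Y_1,Y_2,Y_3$ of signs $-,-,+$ in the first three cells. Complete $(Y_1,Y_2)$, complete one of the new points with $Y_3$, and call one of the resulting points $W$. It has sign $-$. Let $g$ be its conditional density given $\sigma_1,\sigma_2,\sigma_3$.

Let $\cU$ be the set of words of all patterns of sign $-$ on the remaining $k-6$ variables. By \eqref{nrwords}, its size $w$ is at least $3^{k-6}/18$. Choose $U\in\cU$ uniformly, and let $Z$ be a new point of $(W,U)$. The proof of Lemma \ref{words}(ii) applies to $Z$, so \eqref{basic} is available. Given all $\sigma_i$ and the values of all words in $\cU$, the density of $Z$ is
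$$f=\frac1w\sum_{U'\in\cU}K_{U'}g.$$
Now condition only on $W,\sigma_1,\sigma_2,\sigma_3$ and on which word $U$ was chosen. For $U'\ne U$, the point $Z$ has law $\mu$ and is independent of $U'$, so $(K_{U'}g)(Z)$ has mean 1. For $U'=U$, Lemma \ref{kernel} applies. By Jensen's inequality,
\begin{equation}\label{rel}
h_k\,\le\,\E\log\big(1+g(W)/w\big)\,\le\,\E\log\big(1+18\cdot3^{y+6-k}\big),
\end{equation}
where $y=(\log g(W))_+$. The law of $y$ does not depend on $k$.

Let $\rho_1,\rho_2,\rho_3$ be the independent copies of $\rho$ belonging to $Y_1,Y_2,Y_3$, and let $\chi_i=(\log\rho_i)_+$. We claim that $\E[g(W)/\rho_i]\le1$. Indeed, given the $\sigma_j$, division by $\rho_i$ replaces the law of $Y_i$ by a measure that is at most $\mu$. If $Y_i$ had law $\mu$, then $W$ would have law $\mu$ by (C1), and $g(W)$ would have mean 1.

It follows that $\xi=g(W)/\min_i\rho_i$ has mean at most 3. Hence
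$$y\,\le\,\chi_*+(\log\xi)_+,\qquad\mbox{where }\chi_*=\min_i\chi_i,$$
and $(\log\xi)_+$ has bounded second moment. Moreover,
$$\E\chi_*^2\,\le\,\E\big[\chi_3\min(\chi_1,\chi_2)\big]\,=\,\E\chi\cdot\big(\E\chi-\tfrac12\Delta\big).$$
With \eqref{chi} and the Cauchy--Schwarz inequality, this gives $\E y=O(h+1)$ and
$$\E y^2\le h^2-\tfrac12h\Delta+O(h+1).$$
Summing \eqref{rel} over $k\geq8$ yields at most $\frac12\E y^2+O(\E y+1)$. Since $h_1=h+\kappa$ and $h_2,\ldots,h_7\le h$, we obtain \eqref{crude1} from \eqref{sumh}. The right-hand side of \eqref{crude1} is at most $(h+\kappa/2+O(1))^2$, which gives the bound for $H(S_2)$.

Finally, summing \eqref{rel} over $k>h$ yields $O(1+\E(y-h)_+^2)$, and
$$\E(\chi_*-h)_+^2\,\le\,\E\big[(\chi_1-h)_+(\chi_2-h)_+\big]\,\le\,(\Delta+1)^2.$$
This proves \eqref{tail}.
\end{proof}

To obtain the sharp constant, we must use almost all words. The price is an error in each $h_k$ that is small but not summable, so we shall still need \eqref{tail}.

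\begin{prop}\label{sharp}
If $h\to\infty$ while $\kappa$ and $\Delta$ remain bounded, then
$$\sqrt{2m}\,\le\,h+\log4+\tfrac12+o(1).$$
\end{prop}

\begin{proof}
Fix $\Lambda\geq1$ and $L>0$. Let $\cZ$ be the set of words of the patterns of sign $+$ that use at least two pair cells. Only $O(k)$ words are excluded, so $w=|\cZ|$ is asymptotic to $3^{k-1}/2$ as $k\to\infty$. Choose $Z\in\cZ$ uniformly, and let $J$ be its support.

Let $\cF$ be generated by all $\sigma_i$, and let $d_{Z'}$ be the density of a word $Z'$ given $\cF$. For a possible support $J'$, let $f_{J'}$ be $1/w$ times the sum of the $d_{Z'}$ over all $Z'\in\cZ$ with support $J'$. Then $f=\sum_{J'}f_{J'}$ is the density of $Z$ given $\cF$. We estimate $f(Z)$ in three steps.

\vspace{1mm}
\emph{Step 1: other supports.} Suppose that the word $Z'$ uses a cell $j$ which the word $Z''$ does not use. Then $d_{Z''}$ depends only on the $\sigma_i$ with $i\ne j$, and $Z'$ has law $\mu$ given these, by (C3). Thus
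$$\E\,d_{Z'}(Z'')=\E\int d_{Z'}d_{Z''}\,d\mu=\E\,d_{Z''}(Z')=1.$$
Consequently $\E[f(Z)-f_J(Z)]\le1$, and
\begin{equation}\label{step1}
\E\,\frac{f(Z)}{\Lambda+f_J(Z)}\,\le\,1+\frac1\Lambda.
\end{equation}

\emph{Step 2: revealing all cells but one.} Fix a value of $J$ and a pair cell $i\in J$. Let $\cF_i\supseteq\cF$ be generated by $\sigma_i$, the leaves of all other cells, and all words, at any vertex, that do not use cell $i$. Define $d^i_{Z'}$ and $f^i_J$ as above, with $\cF_i$ in place of $\cF$. Then $\E[f^i_J\mid\cF]=f_J$. Since $x/(\Lambda+x)$ is concave,
$$\E\int\frac{\Lambda+f_J}{\Lambda+f^i_J}\,f^i_J\,d\mu\,\le\,\E\int f_J\,d\mu.$$
The right-hand side is the probability that $Z$ has support $J$. So, conditionally on this support,
\begin{equation}\label{step2}
\E\,\frac{\Lambda+f_J(Z)}{\Lambda+f^i_J(Z)}\,\le\,1.
\end{equation}

\emph{Step 3: words with the same support.} Condition on which word $Z$ was chosen and on the four leaves of cell $i$. Let $\rho_i$ be the copy of $\rho$ belonging to the leaf used by $Z$ in this cell. We claim that, under this conditioning,
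\begin{equation}\label{step3}
\E f^i_J(Z)\,\le\,1+2\rho_i/w.
\end{equation}
Let $Z'\in\cZ$ have support $J$. Then $d^i_{Z'}=K_{U'_s}\cdots K_{U'_1}r'$, where $r'$ is the density, given $\sigma_i$, of the leaf of $Z'$ in cell $i$, and $U'_1,\ldots,U'_s$ are the partners of this leaf.

If $Z$ and $Z'$ use different leaves in a cell other than $i$, then $Z$ has law $\mu$ given $d^i_{Z'}$, by (C3). So $d^i_{Z'}(Z)$ has mean 1.

Otherwise, they give the same sign to cell $i$, because both have total sign $+$. Hence they belong to the same pattern. Let $U_1,\ldots,U_s$ be the partners of the leaf of $Z$ in cell $i$. If $U_a$ and $U'_a$ are distinct words for some $a$, then they are independent by Lemma \ref{words}(i). They are also independent of all the other partners and of cell $i$. Again (C3) shows that $d^i_{Z'}(Z)$ has mean 1.

There remain the $2^{s+1}$ words $Z'$ with the same partners as $Z$. For these, $d^i_{Z'}=d^i_Z$. Applying Lemma \ref{kernel} $s$ times, we find that $d^i_Z(Z)$ has mean $1+2^{-s}(\rho_i-1)$. Adding the contributions proves \eqref{step3}.

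\vspace{1mm}
We apply Steps 2 and 3 to the first two pair cells of $J$. They provide independent copies $\chi_1,\chi_2$ of $\chi$. Put $\nu=1$ if $\chi_1\le\chi_2+L$, and $\nu=2$ otherwise. Then $\Pr(\nu=2)\le\Delta/L$.

If positive random variables $\xi_1,\xi_2$ have means at most 1, then $\E\log\xi_\nu\le H(\nu)$, by Jensen's inequality on each of the events $\nu=1$ and $\nu=2$. We use this for the ratios in \eqref{step2}, and for the ratios $(\Lambda+f^i_J(Z))/(\Lambda+1+2\rho_i/w)$, which have mean at most 1 by \eqref{step3}. Together with \eqref{basic} and \eqref{step1}, we get
$$h_k\,\le\,\E\log\big(\Lambda+1+2\cdot3^{\chi_\nu}/w\big)+\frac1\Lambda+2H(\nu).$$

Given $\varepsilon>0$, choose $\Lambda$ and $L$ so that the last two terms add up to at most $\varepsilon$. Put $x=\chi_\nu+\log4+1+\varepsilon$. For all $k$ beyond some $k_0(\varepsilon)$, we then have
$$h_k\,\le\,\E\log\big(\Lambda+1+3^{x-k}\big)+\varepsilon.$$
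For the rest of the proof, implied constants may depend on $\varepsilon$ and on the bounds for $\kappa$ and $\Delta$. By \eqref{chi}, $\E|x-h|=O(1)$. Since $h_k\le h+\kappa$, the last inequality holds for $k\le k_0$ with an extra term $O(1)$. Also,
$$\sum_{1\le k\le h}\log\big(\Lambda+1+3^{x-k}\big)\,\le\,\tfrac12\big(x-\tfrac12\big)^2+O(1+|x-h|).$$
To see this, note that the terms with $k\le x$ add up to at most $\sum_k(x-k)_++O(1)$, and that each other term is $O(1)$. By \eqref{sumh} and \eqref{tail},
\begin{equation}\label{almost}
2m\,\le\,\E(\chi_\nu+a)^2+2\varepsilon h+O(1),\qquad a=\log4+\tfrac12+\varepsilon.
\end{equation}

If $|\chi_1-\chi_2|>L$, then $\chi_\nu$ is the smaller of the two, and so $(\chi_\nu+a)^2\le(\chi_1+a)(\chi_2+a)$. On the complementary event $\nu=1$, and by symmetry we may replace $(\chi_1+a)^2$ by its average with $(\chi_2+a)^2$. This average is at most $(\chi_1+a)(\chi_2+a)+L^2/2$. Hence
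$$\E(\chi_\nu+a)^2\,\le\,(\E\chi+a)^2+L^2/2.$$
Finally, $\Pr(\log\rho<-y)\le\min\big(3^{-y},(\Delta+1)/h\big)$ for $y\geq0$, so $\E\chi=h+o(1)$. Now \eqref{almost} gives $\sqrt{2m}\le h+\log4+\frac12+2\varepsilon+o(1)$, and $\varepsilon$ was arbitrary.
\end{proof}

\section{The number of isomorphism classes of $S(2,4,v)$ with classical parameters and prescribed rank}\label{secnoniso}

We keep the notation of Theorem \ref{main}. Since $v!=e^{o(b)}$, it suffices to count distinct systems on a fixed set $V$.

\subsection*{Upper bounds}

Fix a map $\varphi$ as in Section \ref{secsums}. Call a 4-subset of $V$ a \emph{candidate} if $\varphi$ adds up to zero on it, and let $N(\varphi)$ be the number of systems consisting of candidates. For a pair $P$ of points, let $D_P$ be the number of candidates containing $P$. Given one of the systems, let $D'_P$ count those candidates through $P$ that have at least three points in common with some block. Thus $1\le D'_P\le D_P$.

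The proof of the next lemma follows Linial and Luria \cite{LL,L}.

\begin{lem}\label{count}
Let $\eta$ be the maximum, over the $N(\varphi)$ systems, of the average of $(D'_P/D_P)^{1/5}$ over all pairs $P$. Then
$$\frac{\ln N(\varphi)}{b}\,\le\,\big(2n-H(S_2)-\log8\big)\ln3-5+O(\eta)+o(1).$$
\end{lem}

\begin{proof}
Choose one of the systems uniformly. Give the pairs independent uniform labels in $[0,1]$, and reveal the blocks through the pairs in decreasing order of their labels. By the chain rule, $\ln N(\varphi)\le\sum_P\E\ln N_P$. Here $N_P=1$ if $P$ is already covered when its turn comes; otherwise $N_P$ counts the candidates through $P$ with no covered pair.

Fix the system, and let $P$ have label $x$. Then $P$ is uncovered at its turn with probability $x^5$. For a candidate not counted by $D'_P$, the other five pairs lie in five distinct further blocks. Given that $P$ is uncovered, such a candidate is therefore counted by $N_P$ with probability $x^{30}$. By Jensen's inequality,
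\begin{align*}
\E\ln N_P&\le\int_0^1x^5\ln\big(D'_P+D_Px^{30}\big)\,dx=\frac16\int_0^1\ln\big(D'_P+D_Pu^5\big)\,du\\
&\le\frac16\Big(\ln D_P-5+O\big((D'_P/D_P)^{1/5}\big)\Big).
\end{align*}

Let $P=\{x,y\}$ and $s=\varphi(x)+\varphi(y)$. Each candidate through $P$ contributes $2(2/3^n)^2$ to $\pi_2(-s)=\pi_2(s)$, so $D_P\le9^n\pi_2(s)/8$. Outside an event of probability $O(1/v)$, the set $\{X_1,X_2\}$ is a uniform pair of points of $V$, and always $-\log\pi_2(S_2)\le2n$. So the average of $\log D_P$ is at most $2n-H(S_2)-\log8+o(1)$. As there are $6b$ pairs, the assertion follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Every system of 3-rank at most $v-m$ admits a map $\varphi$ as in Section \ref{secsums}, and there are at most $3^{mv}=e^{o(b)}$ such maps. So it suffices to bound $N(\varphi)$ uniformly. Since $\eta\le1$ and $\delta\le\sqrt{2m}$, the bound in (i) follows from Proposition \ref{crude} and Lemma \ref{count}.

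Now let $\delta\to\infty$ and $\tau=n-\delta\to\infty$. If $H(S_2)$ exceeds $2\delta$ by a sufficiently large absolute constant, Lemma \ref{count} already gives (ii). By Proposition \ref{crude}, we may therefore assume that $h+\kappa/2=\delta+O(1)$. Squaring and comparing with \eqref{crude1}, we obtain
$$\kappa(h+\kappa/4)+h\Delta/2\,=\,O(h+\kappa).$$
Hence $\kappa=O(1)$, $h=\delta+O(1)$ and $\Delta=O(1)$. As $\sqrt{2m}=\delta+\frac12-o(1)$, Proposition \ref{sharp} gives
\begin{equation}\label{hlow}
h\,\geq\,\delta-\log4-o(1).
\end{equation}

Consider the random variable
$$\lambda\,=\,\log\frac{\pi_2(S_2)}{\pi_1(\varphi(X_1))\,\pi_1(\varphi(X_2))}.$$
It is non-negative and has mean $\kappa$, and $-\log\pi_1(\varphi(X_1))=\log\rho+\lambda$. By \eqref{chi},
\begin{equation}\label{conc}
\E\,\big|\log\pi_1(\varphi(X_1))+\delta\big|\,=\,O(1).
\end{equation}
In particular, $\Pr(\varphi(X_1)=\varphi(X_2))=\E\,\pi_1(\varphi(X_1))=o(1)$. When $\varphi(X_1)\ne\varphi(X_2)$, these two values can be interchanged, so $\lambda\geq\log2$. Thus $\kappa\geq\log2-o(1)$, and \eqref{hlow} yields
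$$H(S_2)\,=\,2h+\kappa\,\geq\,2\delta-\log8-o(1).$$

By Lemma \ref{count}, it remains to show that $\eta=o(1)$. Let $\gamma(x)$ be the number of points of $V$ with the same image under $\varphi$ as $x$. By \eqref{conc}, all but $o(v)$ points satisfy $3^{3\tau/4}\le\gamma(x)\le3^{5\tau/4}$. In any of the systems, all but $o(b)$ blocks consist of four such points. Let $\{x,y,z,z'\}$ be one of these blocks, and let $P=\{x,y\}$.

Replacing $z$ and $z'$ by points with the same images shows that
$$D_P\geq(\gamma(z)-2)(\gamma(z')-3)/2.$$
Now take a candidate counted by $D'_P$. If it contains $z$ or $z'$, there are at most $\gamma(z')$ or $\gamma(z)$ choices for its last point. Otherwise it is obtained from a block through one point of $P$, by exchanging one point of this block for the other point of $P$. The two exchanged points have the same image, and the removed point determines the block. Altogether,
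$$D'_P\le\gamma(x)+\gamma(y)+\gamma(z)+\gamma(z').$$
So $D'_P/D_P=O(3^{-\tau/4})$ for all but $o(b)$ pairs, as required.
\end{proof}

\subsection*{Lower bounds}

Let $V$ be the point set of $\PG(n-1,3)$. Fix subspaces $R_0\subset R_1\subset\cdots\subset R_n$ of $\GF(3)^n$ with $\dim R_j=j$, and put $u=\lfloor3n/4\rfloor$. We first show that the rank can be raised in steps of one.

\begin{lem}\label{switch}
Let $n$ be sufficiently large, and let $D$ be an $S(2,4,v)$ on $V$ containing all lines that meet $R_u$. Then every 3-rank between that of $D$ and $v$ is attained by a system that contains all the other blocks of $D$.
\end{lem}

\begin{proof}
Choose a basis for the code of $D$ among its blocks; these blocks will never be changed. We proceed in at most $v$ steps, each removing six lines that meet $R_u$.

Suppose that the current system has a non-zero dual word $c$. Every block through a point of the support of $c$ contains another such point, so $c$ has weight greater than $v/3$. At least $v/4$ points of its support lie outside $R_u$. Joining them to the lines of $R_u$, we find at least a constant times $v\cdot9^u$ planes that meet $R_u$ in a line and on which $c$ is not zero. At most $7v$ lines belong to the basis or have been removed, and each lies in fewer than $v$ planes. As $9^u/v\to\infty$, one of our planes contains none of these lines. All its 13 lines meet $R_u$ and are blocks of the current system.

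The word $c$ is not constant on this plane, since it adds up to zero on its lines. Choose points $x,x'$ in it with $c(x)\ne c(x')$, and interchange $x$ and $x'$ in its 13 lines. This gives another Steiner system. The six removed lines lie in the span of the basis, and each new block differs from one of them by $\pm(e_x-e_{x'})$, where $e_x$ denotes a unit vector. So the new code is spanned by the old code and $e_x-e_{x'}$. This vector is not orthogonal to $c$, and hence the rank has grown by exactly one.
\end{proof}

A TD$[4;g]$ with given groups is the same as an ordered pair of orthogonal Latin squares of order $g$. By the results of Keevash \cite{K} and Luria \cite{L}, in the form stated in \cite[Theorem 1]{BDS}, their number is $N_3(g)=((1+o(1))g^2/e^5)^{g^2}$. Since $N_3(3^j)\geq1$ for all $j\geq0$, we may write
\begin{equation}\label{mols}
\ln N_3(3^j)\,=\,9^j(2j\ln3-5+\varepsilon_j),\qquad\varepsilon_j\to0.
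\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main}]
Put $d=\lceil\delta\rceil$ and $t=n-d$. For a line $\ell$, viewed as a 2-dimensional subspace, let $j(\ell)$ be the largest $j\le t$ with $\ell\cap R_j=0$. With $j=j(\ell)$, define the \emph{class} of $\ell$ to consist of the $9^j$ complements of $R_j$ in $\ell+R_j$.

All lines $\ell'$ in this class have $j(\ell')=j$: if $j<t$, then $\ell+R_j$ contains $R_{j+1}$, so $\ell'$ meets $R_{j+1}$. Hence the classes partition the lines. Each class is a TD$[4;3^j]$, whose groups lie over four collinear points of the quotient by $R_j$. If $\ell$ meets $R_u$, then $j<u$, and all lines in its class meet $R_u$.

Keep the lines meeting $R_u$, and replace every other class by an arbitrary transversal design with the same groups. We obtain a Steiner system. A quadratic form on $\GF(3)^n/R_t$ adds up to zero on every line and is constant on each of the groups, so it is a dual word of this system. The 3-rank is therefore at most $v-\binom{d+1}{2}\le v-m$. By Lemma \ref{switch}, we can make it exactly $v-m$ without changing the chosen transversal designs.

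Distinct choices give distinct systems. By \eqref{mols}, the natural logarithm of their number is
$$\sum_{\ell\cap R_u=0}\big(2j(\ell)\ln3-5+\varepsilon_{j(\ell)}\big).$$
The proportion of lines meeting $R_j$ is $O(3^{j-n})$. Thus the average of $t-j(\ell)$ over all lines is $O(3^{-d})$, and omitting the lines that meet $R_u$ changes the sum by $o(b)$. The sum is therefore
$$b\,\big(2t\ln3-5+\varepsilon_t+O(3^{-d})+o(1)\big).$$
This gives the lower bounds in both (i) and (ii).
\end{proof}

Before Lemma \ref{switch} is applied, the systems just constructed lie in the code $C_{n,t}$ belonging to $R=R_t$. In view of \eqref{dimC}, we obtain the following connection with Theorem \ref{formula}.

\begin{cor}\label{cormain}
Let $q=3$, and let $t\to\infty$ and $n-t\to\infty$. Then the number of isomorphism classes of systems $S(2,4,v)$ with 3-rank exactly (or at most) $\dim C_{n,t}$ equals
$$s(n,t)\cdot e^{o(v^2)}\,=\,\Big((1+o(1))\,\frac{9^t}{e^5}\Big)^{v(v-1)/12}.$$
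\end{cor}

We close by noting what is not settled here. When $\delta$ is not an integer, the bounds in Theorem \ref{main}(ii) differ by a factor $9^{\lceil\delta\rceil-\delta}<9$ per block. We expect the lower bound to be correct unless $m$ is only slightly larger than a triangular number, but have not proved this. For $q\geq4$, Theorem \ref{formula} gives the lower bound $s(n,t)/v!$ for the number of isomorphism classes of $p$-rank at most $\dim C_{n,t}$. Our method gives no matching upper bound in that case, since it relies on exchanging two points of a block for the other two.

\end{document}
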